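\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\RR}{\mathbf R}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\NN}{\mathbf N}
\newcommand{\TT}{\mathbf T}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\EE}{\mathbb E}
\newcommand{\mL}{\mathcal L}
\newcommand{\mS}{\mathcal S}
\newcommand{\mQ}{\mathcal Q}
\newcommand{\mN}{\mathcal N}
\newcommand{\mR}{\mathcal R}
\newcommand{\mZ}{\mathcal Z}
\newcommand{\Sch}{\mathscr S}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\bar\eta}
\DeclareMathOperator{\osc}{osc}

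\title{Fluctuations of the weakly asymmetric inclusion process:\\ the full parameter range and deterministic initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-1.3cm}

\begin{abstract}
We give a necessary and sufficient condition for the stationary density fluctuation field of the asymmetric inclusion process on $\ZZ$ to converge to the stochastic Burgers equation, when diffusivity, density and asymmetry all depend on the scale $L$. At fixed density the condition is $\alpha_LL\to\infty$, which confirms a prediction of Gabriel in the entire weakly condensing regime. We also remove stationarity. On the torus and for fixed $\alpha$, the height function converges to the Cole--Hopf solution of the KPZ equation from any deterministic initial data whose rescaled height converges uniformly to a continuous function. The main ingredients are a Boltzmann--Gibbs principle with a universal constant and a regularity estimate that bounds occupation numbers far from equilibrium.
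\end{abstract}

{\small\textit{Keywords.} Inclusion process, KPZ equation, energy solutions, condensation, non-equilibrium fluctuations.

\textit{MSC classification.} Primary: 60K35. Secondary: 60H15, 82C22.}

\tableofcontents

\section{Introduction}

Weak KPZ universality asserts that a one-dimensional conservative system with a small drift has density fluctuations governed by the stochastic Burgers equation, and height fluctuations governed by the KPZ equation. Bertini and Giacomin \cite{BG97} proved this for simple exclusion, using G\"artner's microscopic Cole--Hopf transform \cite{Gar88}. For systems in equilibrium, energy solutions \cite{GJ14,GuJ13,GP18} provide a proof that needs no such transform. Far from equilibrium much less is known for models without an exact transform, see \cite{DT16,Yan22,Yan23,Yan24}.

Gabriel \cite{Gab26} recently established the Burgers limit for the inclusion process, whose jump rates grow quadratically in unbounded occupation numbers. His theorem assumes that the diffusivity $\alpha$ is fixed and that the process is stationary. For the weakly condensing regime $\alpha\to0$, $\alpha L\to\infty$, he treats symmetric jumps, and he leaves the asymmetric case open with a predicted limit \cite[Section~6.2]{Gab26}. We address both restrictions. Theorem~\ref{thm_eq} identifies the exact range of parameters for the stationary Burgers limit. Theorem~\ref{thm_kpz} derives the KPZ equation from deterministic data.

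\subsection{The inclusion process}

Let $\alpha,\rho>0$ and $\gamma\in[-1,1]$. All three may depend on $L\in\NN$, which we mostly omit from the notation. In the inclusion process \cite{GKR07,GRV11}, a particle jumps from $x$ to $x+1$, respectively from $x+1$ to $x$, at rate
\[
c_x^+=\frac{1+\gamma}{2\alpha}\,\eta_x(\alpha+\eta_{x+1}),\qquad
c_x^-=\frac{1-\gamma}{2\alpha}\,\eta_{x+1}(\alpha+\eta_x).
\]
We write $\mL$ for the generator, and $\mS=\sum_x\mS_x$ for the generator with $\gamma=0$, split into bonds $(x,x+1)$. The generator in \cite{Gab26} is $\alpha L^2\mL$ with $\gamma=\beta L^{-1/2}$.

Let $\nu_\rho$ be the product measure with marginals proportional to $\frac{\Gamma(\alpha+j)}{j!}\big(\frac{\rho}{\alpha+\rho}\big)^j$, $j\in\NN_0$, and let $\EE_\rho$ be its expectation. The marginals have mean $\rho$ and variance $\chi=\rho+\rho^2/\alpha$. We put $\chi'=1+2\rho/\alpha$. On a discrete torus, $\nu_\rho$ is reversible for each $\mS_x$ and invariant for $\mL$, and reversing time replaces $\gamma$ by $-\gamma$.

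On $\ZZ$ we use the stationary process of \cite[Proposition~A.1]{Gab26}. It is the weak limit in $D([0,\infty),\NN_0^\ZZ)$ of the stationary processes on growing tori. It solves the martingale problem for $\mL$, and its time reversal solves the one with $-\gamma$. Dynkin's formula and the usual formula for the bracket hold for $\sum_xv_{t,x}\eta_x$ with $v\in C^1([0,T],\ell^1)$ \cite[Section~A.3]{Gab26}.

\subsection{Fluctuation fields and main results}

Define the characteristic velocity, the effective coupling and the density fluctuation field by
\[
V=\gamma\chi',\qquad \lambda_L=\frac{\gamma\sqrt{L\chi}}{\alpha},\qquad
u_L(t,\varphi)=\frac1{\sqrt{L\chi}}\sum_{x}\varphi\Big(\frac{x-VL^2t}{L}\Big)\big(\eta_x(L^2t)-\rho\big).
\]
The limiting equation, driven by a space--time white noise $\xi$, is
\begin{equation}\label{eq_sbe}
\partial_tu=\tfrac12\partial_x^2u-\lambda\,\partial_x(u^2)+\partial_x\xi .
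\end{equation}

\begin{theorem}[Full parameter range]\label{thm_eq}
Let $(\alpha_L,\rho_L,\gamma_L)$ be any sequence with $\lambda_L\to\lambda\in\RR$, and let $T>0$. The stationary fields $u_L$ converge weakly in $D([0,T],\Sch'(\RR))$ to the stationary energy solution of \eqref{eq_sbe} if and only if
\begin{equation}\label{eq_cond}
\textup{(i)}\quad L\min(\alpha_L,\rho_L)\to\infty
\qquad\text{and}\qquad
\textup{(ii)}\quad \lambda_L^2\,\alpha_L/L^3\to0 .
\end{equation}
In particular, for fixed $\rho$ this convergence holds if and only if $\alpha_LL\to\infty$.
\end{theorem}

Fixed $\alpha,\rho$ and $\gamma=\beta L^{-1/2}$ give \cite[Theorem~1.1]{Gab26} after a change of units, and $\gamma=0$ gives \cite[Theorem~1.2]{Gab26}. For $\alpha\to0$, $\alpha L\to\infty$ and $\gamma=\hat\beta\alpha^{3/2}L^{-1/2}$ we obtain $\lambda=\rho\hat\beta$, which is the equation predicted in \cite[Section~6.2]{Gab26}. Totally asymmetric jumps are included too, for instance $\gamma=1$ and $\alpha=\sqrt L$ at fixed density.

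Condition (i) says that a macroscopic interval contains many clusters. Condition (ii) excludes a dispersive term $\partial_x^3u$. It does not follow from (i), as $\gamma=1$, $\alpha=L^3$, $\rho=L^4$ shows.

The theorem extends to mild perturbations of equilibrium, in the spirit of \cite{GJS15,Yan18}. The solution map $\Phi$ below is recalled in Theorem~\ref{thm_GP}.

\begin{corollary}\label{cor_ui}
Assume $\lambda_L\to\lambda$ and \eqref{eq_cond}. Start the process from $f_L\nu_\rho$, where the densities $f_L$ are uniformly integrable (bounded relative entropy suffices). If $u_L(0)\Rightarrow u_0$, then $u_L\Rightarrow\Phi(u_0,\xi)$ with $\xi$ independent of $u_0$.
\end{corollary}

Deterministic data lie outside this class. We treat them on $\TT_L=\ZZ/L\ZZ$, where $\rho$ now denotes the number of particles divided by $L$. The \emph{height function} $h(t):\TT_L\to\RR$ satisfies
\[
h_{x-1}-h_x=\eta_x-\rho .
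\]
The value $h_x$ increases by one when a particle jumps from $x$ to $x+1$, and decreases by one at the opposite jump. We interpolate $h$ linearly in space. For a constant $\omega_L$ we set
\[
H_L(t,z)=\frac{h_{Lz+VL^2t}(L^2t)-\omega_LL^2t}{\sqrt{L\chi}},\qquad z\in\TT=\RR/\ZZ .
\]

\begin{theorem}[Deterministic initial data]\label{thm_kpz}
Fix $\alpha>0$, and let $\rho_L\to\rho_*\in(0,\infty)$ and $\lambda_L\to\lambda>0$. There are constants $\omega_L=\gamma\chi+O(L^{-3/2})$, depending only on $(\alpha,\rho_L,\gamma_L)$, with the following property. Whenever the initial heights are deterministic and $H_L(0,\cdot)$ converges uniformly to some $H_0\in C(\TT)$, the fields $H_L$ converge weakly in $D([0,T],C(\TT))$ to $(2\lambda)^{-1}\log\mZ$, where
\begin{equation}\label{eq_she}
\partial_t\mZ=\tfrac12\partial_z^2\mZ+2\lambda\,\mZ\xi,\qquad \mZ_0=e^{2\lambda H_0}.
\end{equation}
\end{theorem}

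No moment, entropy or H\"older condition is imposed. In particular, single sites may initially carry $o(\sqrt L)$ particles. The case $\lambda<0$ follows by reflection, and random data follow by conditioning.

The closest results use approximate Cole--Hopf transforms, for exclusion processes \cite{DT16,Yan22,Yan24} and for Ginzburg--Landau diffusions \cite{Yan23}. We follow their general scheme. The new difficulty is to bound the occupation numbers without an invariant measure or a monotone coupling to compare with. Corwin, Shen and Tsai \cite[Section~5]{CST18} point out this obstacle for a $q$-deformed inclusion process, a different model that we do not treat.

We do not prove Theorem~\ref{thm_kpz} on $\ZZ$ or for $\alpha\to0$. Nor do we identify the limit of $u_L$ when \eqref{eq_cond} fails.

\section{Preliminaries and proof strategy}

\subsection{Currents and martingales}

Write $\be_x=\eta_x-\rho$, $\zeta_x=\be_x/\sqrt\chi$ and $W_x=\be_x\be_{x+1}$. The current and the total rate across a bond are
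\begin{equation}\label{eq_jm}
\begin{gathered}
j_x=c_x^+-c_x^-=\tfrac12(\be_x-\be_{x+1})+\gamma w_x,\qquad
m_x=c_x^++c_x^-=w_x+\tfrac\gamma2(\be_x-\be_{x+1}),\\
w_x=\tfrac12(\eta_x+\eta_{x+1})+\tfrac1\alpha\eta_x\eta_{x+1}=\chi+\tfrac{\chi'}2(\be_x+\be_{x+1})+\tfrac1\alpha W_x .
\end{gathered}
\end{equation}
Set $n=L\rho^2/\chi$ and $\kappa=V/L$. Since $(\chi')^2=1+4\chi/\alpha$, we have
\begin{equation}\label{eq_par}
\frac1n=\frac1{L\alpha}+\frac1{L\rho},\qquad
\kappa^2=\frac{\gamma^2}{L^2}+\frac{4\lambda_L^2\alpha}{L^3},\qquad
\EE_\rho\zeta_0^4=3+\frac1\chi+\frac6\alpha\le3+\frac{6L}n .
\end{equation}
Thus (i) means $n\to\infty$, and (ii) means $\kappa\to0$. For fixed $\rho$, $|\kappa|\le(1+2\rho/\alpha)/L$, so (i) implies (ii).

For $\varphi\in\Sch(\RR)$ define
\begin{gather*}
\nabla_L\varphi=L\big(\varphi(\cdot+\tfrac1L)-\varphi\big),\qquad
\Delta_L\varphi=L^2\big(\varphi(\cdot+\tfrac1L)+\varphi(\cdot-\tfrac1L)-2\varphi\big),\\
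D_L\varphi=6L^2\Big(\tfrac L2\big(\varphi(\cdot+\tfrac1L)-\varphi(\cdot-\tfrac1L)\big)-\varphi'\Big).
\end{gather*}
These converge in $\Sch(\RR)$ to $\varphi'$, $\varphi''$ and $\varphi'''$. Put $\hat x_s=(x-VL^2s)/L$. Dynkin's formula, \eqref{eq_jm} and summation by parts give
\begin{equation}\label{eq_dec}
u_L(t,\varphi)=u_L(0,\varphi)+\int_0^tu_L\big(s,\tfrac12\Delta_L\varphi+\tfrac\kappa6D_L\varphi\big)\ud s+\lambda_LB^L_t(\varphi)+M^L_t(\varphi),
\end{equation}
where $M^L(\varphi)$ is a martingale and
\[
B^L_t(\varphi)=\int_0^t\sum_x\nabla_L\varphi(\hat x_s)\,(\zeta_x\zeta_{x+1})(L^2s)\ud s,\qquad
\langle M^L(\varphi)\rangle_t=\int_0^t\frac1L\sum_x\nabla_L\varphi(\hat x_s)^2\,\frac{m_x(L^2s)}\chi\ud s .
\]

\subsection{Energy solutions}

Fix an even, smooth probability density $\iota$ supported in $[-\frac12,\frac12]$. Let $\iota_\delta=\delta^{-1}\iota(\cdot/\delta)$ and
\[
\mN^\delta_t(u,\varphi)=\int_0^t\int_\RR u_s\big(\iota_\delta(\cdot-z)\big)^2\varphi'(z)\ud z\ud s .
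\]

\begin{definition}\label{def_energy}
A continuous $\Sch'(\RR)$-valued process $u$ is a stationary energy solution of \eqref{eq_sbe} if there is a continuous $\Sch'(\RR)$-valued process $B$, with $B_0=0$, such that for all $\varphi\in\Sch(\RR)$:
\begin{enumerate}
\item each $u_t$ is a standard white noise;
\item $B(\varphi)$ has zero quadratic variation, and
$M_t(\varphi)=u_t(\varphi)-u_0(\varphi)-\frac12\int_0^tu_s(\varphi'')\ud s-\lambda B_t(\varphi)$
is a martingale in the filtration of $(u,B)$, with quadratic variation $t\|\varphi'\|_{L^2}^2$;
\item for each $T$, the same holds for the reversed pair $(u_{T-t},B_{T-t}-B_T)$;
\item $\mN_t^\delta(u,\varphi)\to B_t(\varphi)$ in probability as $\delta\to0$.
\end{enumerate}
\end{definition}

\begin{theorem}[{\cite[Theorem~2.4]{GP18}}]\label{thm_GP}
Stationary energy solutions are unique in law. Moreover $u=\Phi(u_0,\xi)$ almost surely, where $\xi$ is the white noise with $\partial_tM=\partial_x\xi$. For $\lambda\ne0$, $\Phi(u_0,\xi)=-(2\lambda)^{-1}\partial_x\log Z$, where $\partial_tZ=\frac12\partial_x^2Z-2\lambda Z\xi$ and $\partial_x\log Z_0=-2\lambda u_0$. For $\lambda=0$, $\Phi$ is the solution map of the linear equation.
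\end{theorem}

\subsection{Strategy}

After normalisation, the Boltzmann--Gibbs estimate of \cite[Proposition~2.1]{Gab26} loses a factor $\alpha^{-1}$, which comes from a spectral gap bound. Section~\ref{sec_BG} avoids the spectral gap and yields a universal constant. Theorem~\ref{thm_eq} then follows in Section~\ref{sec_eq}.

For Theorem~\ref{thm_kpz} we study $e^{\mu h}$, multiplied by a quadratic corrector. For $\mu=\theta:=2\gamma/\alpha$ it nearly solves a discrete stochastic heat equation. For $|\mu|\ge2\theta$ it is a subsolution up to a small growth rate, with a dissipative term proportional to $\eta_x^2$. In Section~\ref{sec_reg} we use these subsolutions on successively smaller scales to bound $\max_x\eta_x$ by a small power of $L$. This is a stochastic version of the exponential change of variables and oscillation decay familiar from parabolic equations with quadratic growth \cite{LSU68}. Section~\ref{sec_kpz} then treats $\mu=\theta$.

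\section{A uniform second-order Boltzmann--Gibbs principle}\label{sec_BG}

\begin{proposition}\label{prop_BG}
Let $a_1,\dots,a_\ell\ge0$ have sum one, and let $Q_x=\zeta_x\sum_{r=1}^\ell a_r\zeta_{x+r}$. There is a universal constant $C$ such that, for the stationary process with any parameters and for any deterministic $v\in L^2([0,T],\ell^2(\ZZ))$,
\[
\bE\sup_{t\le T}\Big|\int_0^t\sum_xv_{s,x}\,(\zeta_x\zeta_{x+1}-Q_x)(L^2s)\ud s\Big|^2\le C\,\frac{\ell-1}{L^2}\int_0^T\|v_s\|_2^2\ud s .
\]
\end{proposition}

We combine the telescoping idea of Gon\c calves, Jara and Simon \cite{GJS17} with the standard forward--backward martingale decomposition (see e.g.\ \cite{GuJ13}). Unbounded rates are harmless here because the symmetric part of the current is exactly a gradient.

\begin{proof}
The products $\zeta_x\zeta_y$, $x<y$, are orthonormal. By approximation we may therefore assume that $v$ is bounded and has finite spatial support. The supremum is then a continuous functional on Skorokhod space. By the Portmanteau theorem it suffices to argue on a large torus.

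With $\bar a_i=\sum_{r>i}a_r\le1$, telescoping gives
\[
\sum_xv_x(\zeta_x\zeta_{x+1}-Q_x)=\sum_yF_y\,(\zeta_y-\zeta_{y+1}),\qquad F_y=\sum_{i=1}^{\ell-1}\bar a_i\,v_{y-i}\,\zeta_{y-i}.
\]
The function $F_y$ does not depend on $\eta_y,\eta_{y+1}$, and $\sum_y\EE_\rho F_y^2\le(\ell-1)\|v\|_2^2$.

Use microscopic time on $[0,S]$, where $S=L^2T$. Let $J_y$ be the net number of jumps from $y$ to $y+1$. The martingale
\[
M_t=\sum_y\int_0^tF_y\,\big(\mathrm dJ_y-j_y\ud s\big)
\]
satisfies
\[
\bE M_S^2=\int_0^S\sum_y\EE_\rho[F_y^2m_y]\ud s\le\chi(\ell-1)L^2\int_0^T\|v_s\|_2^2\ud s,
\]
by independence and $\EE_\rho m_y=\chi$. Let $\widehat M$ be the analogous martingale of the reversed process, with time-reversed weights. It obeys the same bound.

Reversal changes the signs of $\mathrm dJ_y$ and of $\gamma$, and $F_y$ does not jump together with $J_y$. In the sum of the two martingales, the jump terms and the terms $\gamma w_y$ therefore cancel:
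\[
M_t+\widehat M_S-\widehat M_{S-t}=-\sqrt\chi\int_0^t\sum_yF_y(\zeta_y-\zeta_{y+1})\ud s .
\]
Apply Doob's inequality and divide by $\chi L^4$.
\end{proof}

Take $a_r=1/\ell$ with $\ell=\lceil L\sqrt{t-s}\,\rceil$. Then $\EE_\rho(\sum_xv_xQ_x)^2=\|v\|_2^2/\ell$. Proposition~\ref{prop_BG}, stationarity and Cauchy--Schwarz give
\begin{equation}\label{eq_energy}
\bE\Big|\int_s^t\sum_xv_{r,x}(\zeta_x\zeta_{x+1})(L^2r)\ud r\Big|^2\le C\,(t-s)^{3/2}\,\frac1L\sup_r\|v_r\|_2^2 .
\end{equation}

\section{Tightness and identification of limit points}\label{sec_eq}

The next two lemmas do not use condition (ii). Constants may depend on $\varphi$ and $T$.

\begin{lemma}\label{lem_mart}
Assume $n\to\infty$. Then $u_L(t,\varphi)$ converges in law to a centred Gaussian of variance $\|\varphi\|_{L^2}^2$. The martingales $M^L(\varphi)$ are bounded in $L^2$ and converge in law to a Brownian motion of variance $\|\varphi'\|_{L^2}^2$.
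\end{lemma}

\begin{proof}
The first claim is Lyapunov's theorem, because $\EE_\rho\zeta_0^4/L\to0$ by \eqref{eq_par}. For the second, \eqref{eq_jm} gives
\[
\frac{m_x}\chi=1+\frac{\zeta_x\zeta_{x+1}}\alpha+\frac{(\chi'+\gamma)\zeta_x+(\chi'-\gamma)\zeta_{x+1}}{2\sqrt\chi},\qquad
\frac{|\chi'\pm\gamma|}{2\sqrt\chi}\le\frac{\sqrt\chi}\rho=\sqrt{\frac Ln}.
\]
By \eqref{eq_energy}, the quadratic term contributes at most $C/(\alpha L)\le C/n$ to the bracket in $L^2$. By independence, the linear term contributes at most $Cn^{-1/2}$. Hence $\langle M^L(\varphi)\rangle_t\to t\|\varphi'\|_{L^2}^2$ in $L^2$.

The jumps of $M^L(\varphi)$ are at most $CL^{-1}(L\chi)^{-1/2}\le Cn^{-1/2}$. The martingale central limit theorem \cite[Theorem~7.1.4]{EK86} applies.
\end{proof}

\begin{lemma}\label{lem_nonlin}
Assume $n\to\infty$. For $\delta\in(0,1)$ and $t\le T$,
\[
\limsup_{L\to\infty}\bE\big|B^L_t(\varphi)-\mN^\delta_t(u_L,\varphi)\big|^2\le C\delta .
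\]
\end{lemma}

\begin{proof}
Put $\phi=\iota_\delta*\iota_\delta$ and $K(x,y)=\int\iota_\delta(x-z)\iota_\delta(y-z)\varphi'(z)\ud z$. Take $a_r$ proportional to $\phi(r/L)$, $r\ge1$. Then $a_r=\frac2L\phi(r/L)(1+o(1))$ and $\ell\le\delta L$. By Proposition~\ref{prop_BG}, replacing $\zeta_x\zeta_{x+1}$ by $Q_x$ in $B^L$ costs $C\delta$.

The time integrand of $\mN^\delta_t(u_L,\varphi)$ is $L^{-1}\sum_{x,y}K(\hat x_s,\hat y_s)\zeta_x\zeta_y$. Its diagonal part has variance at most $C_\delta\EE_\rho\zeta_0^4/L\to0$, and its mean tends to $\int K(x,x)\ud x=\|\iota_\delta\|_{L^2}^2\int\varphi'=0$.

By orthonormality, the squared $L^2(\nu_\rho)$-distance between the off-diagonal part and $\sum_x\nabla_L\varphi(\hat x_s)Q_x$ tends to
\[
4\iint_{x<y}\big(K(x,y)-\varphi'(x)\phi(y-x)\big)^2\ud x\ud y .
\]
The expression in brackets is at most $\delta\,\phi(y-x)\sup_{|z-x|\le1}|\varphi''(z)|$ in absolute value. So the integral is at most $C\delta^2\|\phi\|_{L^2}^2\le C\delta$. All these limits are uniform in $s$, and we conclude by Cauchy--Schwarz in time.
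\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_eq}]
\textbf{Step 1.} \emph{Sufficiency.} Assume $n\to\infty$ and $\kappa\to0$. The variance of $u_L(s,\psi)$ is bounded by the square of a fixed Schwartz seminorm of $\psi$. So the increments of the integral in \eqref{eq_dec} have second moment at most $C(t-s)^2$, and this integral differs from $\frac12\int_0^tu_L(s,\varphi'')\ud s$ by $o(1)$ in $L^2$.

By \eqref{eq_energy}, the increments of $B^L(\varphi)$ have second moment at most $C(t-s)^{3/2}$. Kolmogorov's criterion, Lemma~\ref{lem_mart} and Mitoma's theorem \cite{Mit83} show that $(u_L,B^L,M^L)$ is tight, with continuous limit points $(u,B,M)$. We check Definition~\ref{def_energy}.

Property 1 is in Lemma~\ref{lem_mart}. The increment bound passes to $B$ and implies zero quadratic variation. Since $M^L(\varphi)$ is bounded in $L^2$, its limit is a martingale in the filtration of $(u,B)$. By Lemma~\ref{lem_mart} it is a Brownian motion of the required variance. This is property 2.

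The reversed process has parameter $-\gamma$, which changes the signs of $V$, $\kappa$ and $\lambda_L$. Our estimates are uniform under shifts of the frame, so the same argument gives property 3.

The integral over $z$ in $\mN_t^\delta(u_L,\varphi)$ can be approximated in $L^1$, uniformly in $L$, by finite Riemann sums. Hence $\mN_t^\delta(u_L,\varphi)$ converges to $\mN_t^\delta(u,\varphi)$ jointly with $(u_L,B^L)$. Lemma~\ref{lem_nonlin} now gives $\bE|B_t(\varphi)-\mN_t^\delta(u,\varphi)|^2\le C\delta$, which is property 4. Theorem~\ref{thm_GP} identifies the limit.

\textbf{Step 2.} \emph{Necessity of \textup{(i)}.} For $\varphi\ge0$, the bound $\eta_x\ge0$ gives
\[
u_L(0,\varphi)\ge-\sqrt n\,L^{-1}\sum_x\varphi(x/L).
\]
If $n$ is bounded along a subsequence, every limit of $u_L(0,\varphi)$ along it is bounded below. Such a limit is not a nondegenerate Gaussian.

\textbf{Step 3.} \emph{Necessity of \textup{(ii)}.} Suppose that $u_L$ converges to the energy solution $u$, so that $n\to\infty$. Suppose also that along a subsequence $\kappa\to\kappa_\infty\in[-\infty,\infty]\setminus\{0\}$. Put $A_t=\int_0^tu_s(\varphi''')\ud s$.

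If $\kappa_\infty$ is infinite, divide \eqref{eq_dec} by $\kappa$. The other terms are tight, so $A\equiv0$.

If $\kappa_\infty$ is finite, Step 1 shows that $M(\varphi)-\frac{\kappa_\infty}6A$ is a martingale in the filtration of $u$, where $M$ is the martingale of Definition~\ref{def_energy}. Here we use that Lemma~\ref{lem_nonlin} identifies the limit of $B^L$ as the same functional of $u$ as in that definition. So $A$ is a continuous martingale of finite variation, and again $A\equiv0$.

In both cases $u_0(\varphi''')=0$, which is impossible for white noise.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_ui}]
Under the stationary law, take a joint limit point $(f,u,B,M)$ of $(f_L(\eta(0)),u_L,B^L,M^L)$. The argument of Step 1 shows that $M$ is still a martingale when $f$ is added to the initial $\sigma$-algebra. By L\'evy's theorem, $\xi$ is independent of $(f,u_0)$. For bounded continuous $F$, uniform integrability and Theorem~\ref{thm_GP} give
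\[
\bE[f_L(\eta(0))F(u_L)]\to\bE[f\,F(\Phi(u_0,\xi))].
\]
Under the measure $f\,\mathrm d\bP$, the noise $\xi$ is white and independent of $u_0$, and $u_0$ has the assumed limiting law.
\end{proof}

\section{Regularity far from equilibrium}\label{sec_reg}

From now on we are in the setting of Theorem~\ref{thm_kpz}. Time is microscopic and $L$ is large. Constants may depend on $\alpha,\rho_*,\lambda$. We put
\[
\theta=\frac{2\gamma}\alpha=\frac{2\lambda_L}{\sqrt{L\chi}},\qquad N_x=1+\eta_{x-1}+\eta_x+\eta_{x+1}+\eta_{x+2},\qquad
\osc_Rf=\max_{|x-y|\le R}|f_x-f_y| .
\]
Both $\theta$ and $V$ are of order $L^{-1/2}$. Let $\nabla$ and $\Delta$ be the unscaled discrete gradient and Laplacian, and let
\[
\mQ f_x=\tfrac{1-V}2(f_{x+1}-f_x)+\tfrac{1+V}2(f_{x-1}-f_x).
\]
We write $P_t=e^{t\mQ}$, with kernel $p_t(x,y)$. The kernel bounds we need are in Lemma~\ref{lem_heat}.

An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability $O(L^{-D})$ for every $D$, uniformly in the points, weights, scales and initial states considered. Polynomially many such events hold simultaneously w.o.p.

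A \emph{grid} is a deterministic set of times with mesh at most $L^{-2}$ and polynomial cardinality. The total jump rate on $\TT_L$ is at most $CL^2$. Hence, w.o.p.,
\begin{equation}\label{eq_grid}
\text{every interval of length $L^{-2}$ in $[0,L^3]$ contains at most $(\log L)^2$ jumps.}
\end{equation}

\subsection{Corrected exponentials}

For $\mu\in\RR$ define $Z_x=e^{\mu h_x}$ and $\widetilde Z_x=Z_x(1-kU_x)$, where
\[
U_x=\sum_{y\in\{x,x+1\}}\big(\be_y^2-\chi'\be_y-\chi\big),\qquad k=\frac{\mu(\mu+\alpha\theta)}{8(\alpha+1)},\qquad\sigma=1+\frac1\alpha .
\]
The summands of $U_x$ are the Meixner polynomials of degree two that occur in orthogonal duality \cite{ACR21}.

\begin{lemma}\label{lem_gen}
Let $\Gamma=\mQ(ZU)-\sigma\Delta(ZW)$. Then
\begin{equation}\label{eq_gen}
(\mL-\mQ)\widetilde Z_x=Z_x\Big[\mu\gamma\chi-\frac{\mu(\mu-\theta)}{4\sigma}U_x+\mR_x\Big]+k\Gamma_x,
\end{equation}
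where $\mR_x$ depends on the configuration only through $\eta_{x-1},\dots,\eta_{x+2}$ and has the following properties.
\begin{enumerate}
\item If $\theta\le|\mu|\le1/N_x$, then $|\mR_x|\le C|\mu|^3N_x^3$.
\item If $\mu=\theta\le1/N_x$, then $\mR_x=\theta^3F_{3,x}+\theta^4F_{4,x}+O(\theta^5N_x^5)$. Here $F_{i,x}$ is the translate of a polynomial of degree at most $i$ with bounded coefficients, and $F_{3,x}$ is odd under the reflection $y\mapsto2x+1-y$ of the sites.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\approx$ for equality up to $O(|\mu|^3N_x^3)$. Since $Z_{x-1}=Z_xe^{\mu\be_x}$ and $Z_{x+1}=Z_xe^{-\mu\be_{x+1}}$,
\begin{align*}
Z_x^{-1}\mL Z_x&=j_x\sinh\mu+m_x(\cosh\mu-1)\approx\tfrac\mu2(\be_x-\be_{x+1})+\big(\mu\gamma+\tfrac{\mu^2}2\big)w_x,\\
Z_x^{-1}\mQ Z_x&=\tfrac{1-V}2(e^{-\mu\be_{x+1}}-1)+\tfrac{1+V}2(e^{\mu\be_x}-1)\\
&\approx\tfrac\mu2(\be_x-\be_{x+1})+\tfrac{\mu V}2(\be_x+\be_{x+1})+\tfrac{\mu^2}4(\be_x^2+\be_{x+1}^2).
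\end{align*}
We have $\mu\gamma+\mu^2/2=4\alpha\sigma k$. So \eqref{eq_jm} yields
\begin{equation}\label{eq_g1}
Z_x^{-1}(\mL-\mQ)Z_x\approx\mu\gamma\chi+4\sigma kW_x-\tfrac{\mu^2}4U_x .
\end{equation}

Next, \eqref{eq_jm} with $\gamma=0$ gives $\mS_x\be_x=\frac12(\be_{x+1}-\be_x)$ and $\mS_x\be_x^2=\be_x(\be_{x+1}-\be_x)+w_x$. Thus $\mS_x$ maps $\be_y^2-\chi'\be_y-\chi$ to $\sigma W_x-(\be_y^2-\chi'\be_y-\chi)$ for $y=x$, and by symmetry for $y=x+1$. Summing over bonds,
\[
\mS U_x=4\sigma W_x-2U_x+\sigma\Delta W_x .
\]
Let $\nabla_x^\pm$ denote the increments under the two jumps across $(x,x+1)$. Then
\[
Z_x^{-1}\mL(Z_xU_x)=\mS U_x+(\mL-\mS)U_x+U_xZ_x^{-1}\mL Z_x+\sum_\pm c_x^\pm(e^{\pm\mu}-1)\nabla_x^\pm U_x .
\]
The last three terms are $O(|\mu|N_x^3)$. Moreover
\[
Z_x^{-1}\Delta(ZW)_x=e^{-\mu\be_{x+1}}W_{x+1}+e^{\mu\be_x}W_{x-1}-2W_x=\Delta W_x+O(|\mu|N_x^3).
\]
Subtract $kZ_x^{-1}\mL(Z_xU_x)$ from \eqref{eq_g1} and add $kZ_x^{-1}\mQ(ZU)_x$. The terms $4\sigma kW_x$ cancel, and $2k-\mu^2/4=-\mu(\mu-\theta)/(4\sigma)$. This proves \eqref{eq_gen} and the first claim.

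For the second claim, expand the exact expressions above further, treating $\mu=\theta$ as a free variable with $\gamma=\alpha\theta/2$ and $V=\gamma\chi'$. In each term of $\mR_x$, the coefficient of $\theta^i$ has degree at most $i$. Each exact expression is unchanged if we reflect the sites and replace $\theta$ by $-\theta$. Hence the coefficient of $\theta^3$ is odd.
\end{proof}

\subsection{Decay of oscillations}

\begin{lemma}\label{lem_step}
There are $\delta_0,C_0>0$ such that the following holds for all fixed $\delta\in(0,\delta_0]$ and $\eps>0$. If $L^{2\eps}\le R\le A\le\delta/(2\theta)$ and $\osc_Rh(0)\le A$, then w.o.p.
\[
\sup_{t\le R^2}\|h(t)-h(0)\|_\infty\le C_0A,\qquad\osc_{\delta R}h(R^2)\le C_0\delta A .
\]
\end{lemma}

\begin{proof}
\textbf{Step 1.} \emph{Weights.} Put $r=L^\eps$. Let $Y$ have law proportional to $e^{-|y|/r}$ on $\ZZ$, and let $\Xi_t$ be an independent walk on $\ZZ$ with generator $\mQ$, started at $0$. Since $VR\le C$ and $r\le R/2$,
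\begin{equation}\label{eq_expmom}
\bE\,e^{|Y+\Xi_t|/R}\le C\qquad(t\le R^2).
\end{equation}
Let $G_t(x)=\bE\,h_{x+Y+\Xi_t}(0)$. We have $|h_y(0)-h_x(0)|\le A(1+2|y-x|/R)$. So there is $C_1$ with
\[
|G_t(x)-h_y(0)|\le C_1A\qquad\text{for }|x-y|\le R,\ t\le R^2.
\]
Let $\tau_0$ be the first time at which $\max_y\eta_y>(2C_1+4)A$. Constants below may depend on $C_1$ but not on $\delta$.

Take $\mu=\pm\delta/A$, so that $|\mu|\ge2\theta$. Up to and including time $\tau_0$ we have $|\mu|N_y\le C\delta$, and hence $\widetilde Z_y=Z_y(1+O(\delta^2))$. Fix $x$ and $t\le R^2$. For $s\le t$, let $v_s$ be the law on $\TT_L$ of $x+Y+\Xi_{t-s}$, and set
\[
X_s=\sum_yv_{s,y}\widetilde Z_y(s),\qquad\mathcal E_s=\sum_yv_{s,y}Z_y(s)N_y(s)^2 .
\]
The ratio of the values of $v_s$ at neighbouring sites is at most $e^{1/r}$.

\textbf{Step 2.} \emph{Drift.} For $s<\tau_0$ we evaluate $(\partial_s+\mL)X=\sum_yv_y(\mL-\mQ)\widetilde Z_y$ with Lemma~\ref{lem_gen}. We have $\mu(\mu-\theta)\in[\frac12\mu^2,\frac32\mu^2]$ and $U_y\ge\frac12\eta_y^2-C$. The bracket in \eqref{eq_gen} is therefore at most
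\[
\mu^2\big(C-c\eta_y^2+C\delta N_y^2\big).
\]
Summation by parts gives $|k\sum_yv_y\Gamma_y|\le C\mu^2\mathcal E/r$. Neighbouring values of $v_yZ_y$ differ by at most a factor $2$, so $\mathcal E\le C\sum_yv_yZ_y(1+\eta_y^2)$. For $\delta_0$ small and $L$ large we obtain
\begin{equation}\label{eq_drift}
(\partial_s+\mL)X\le\mu^2(CX-c\,\mathcal E).
\end{equation}

\textbf{Step 3.} \emph{Concentration.} Because $\eta\ge0$,
\begin{equation}\label{eq_mono}
h_{y-i}\ge h_y-\rho i,\qquad h_{y+i}\le h_y+\rho i\qquad(i\ge0).
\end{equation}
Since $|\mu|r\le1$, the $\lfloor r\rfloor$ sites on one side of $y$ all satisfy $v_{y'}Z_{y'}\ge c\,v_yZ_y$. The side is the left if $\mu>0$ and the right if $\mu<0$. Therefore $\max_yv_yZ_y\le CX/r$.

A jump across $(y,y+1)$ has rate at most $CN_y^2$ and changes $X$ by at most $C|\mu|v_yZ_y$. Let $q=r^{1/2}$. Taylor's formula and \eqref{eq_drift} give
\[
(\partial_s+\mL)X^q\le q\mu^2X^{q-1}\Big(CX-c\,\mathcal E+\frac{Cq}r\,\mathcal E\Big)\le Cq\mu^2X^q .
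\]
Thus $e^{-Cq\mu^2s}X_s^q$, stopped at $\tau_0$, is a supermartingale. As $\mu^2t\le\delta^2$, Markov's inequality shows that on $\{t\le\tau_0\}$, outside an event of probability $e^{-q\delta^2}$,
\begin{equation}\label{eq_logX}
\log X_t\le\log X_0+C\delta^2 .
\end{equation}

\textbf{Step 4.} \emph{Pointwise bounds.} Let $D=\mu\big(h_{x+Y+\Xi_t}(0)-h_x(0)\big)$, so that $|D|\le\delta(1+2|Y+\Xi_t|/R)$. The inequality $e^D\le1+D+D^2e^{|D|}$ and \eqref{eq_expmom} give
\[
\log X_0\le\mu G_t(x)+C\delta^2 .
\]
Put $r'=\lceil r^{3/2}\rceil$. Then $\bP(|Y|>r')\to0$, $|\mu|r'\to0$ and $r'/R\to0$. Applying \eqref{eq_mono} on $[x-r',x+r']$ gives
\[
\log X_t\ge\mu h_{x\pm r'}(t)-C\delta^2,
\]
where $\pm$ is the sign of $\mu$. Insert both bounds into \eqref{eq_logX} and divide by $|\mu|$. W.o.p., for all $x$ and all $t\le R^2\wedge\tau_0$ in a grid containing $0$ and $R^2$,
\begin{equation}\label{eq_sandwich}
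G_t(x+r')-C\delta A\le h_x(t)\le G_t(x-r')+C\delta A .
\end{equation}

Decrease $\delta_0$ if necessary. Then \eqref{eq_sandwich} and \eqref{eq_grid} give $\|h(t)-h(0)\|_\infty\le(C_1+1)A$ for all $t\le R^2\wedge\tau_0$. At these times $\max_y\eta_y\le\rho+(2C_1+3)A$. Hence $\tau_0>R^2$, and the first claim follows. By Lemma~\ref{lem_heat}(c), $G_{R^2}$ is Lipschitz with constant $CA/R$. The second claim now follows from \eqref{eq_sandwich} at $t=R^2$.
\end{proof}

\begin{proposition}[Bound on occupation numbers]\label{prop_reg}
Fix $\eps\in(0,\frac1{10})$ and put $R_0=L^{1/2-\eps}$. There are constants $b_0,C>0$ and a deterministic time $t_*\le2R_0^2$ with the following property. If $R_0\le A\le b_0\sqrt L$ and $\osc_{R_0}h(0)\le A$, then w.o.p.
\[
\sup_{t\le t_*}\|h(t)-h(0)\|_\infty\le CA,\qquad\max_x\eta_x(t_*)\le L^{4\eps}.
\]
The time $t_*$ depends neither on $A$ nor on $h(0)$.
\end{proposition}

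\begin{proof}
Choose $\delta\le\delta_0$ with $C_0\delta\le\delta^{1-\eps}\le\frac12$. Choose $b_0\le1$ with $b_0\sqrt L\le\delta/(2\theta)$ for large $L$. Set $R_i=\delta^iR_0$ and $A_i=\delta^{(1-\eps)i}A$, so that $R_i\le A_i$. Let $J=O(\log L)$ be the first index with $R_J<L^{2\eps}$, and let $t_*=\sum_{i<J}R_i^2$.

Apply Lemma~\ref{lem_step} successively to the pairs $(R_i,A_i)$, $i<J$, using the Markov property. W.o.p.\ the height moves by at most $C_0\sum_iA_i\le2C_0A$, and
\[
\osc_{R_J}h(t_*)\le A_J=A(R_J/R_0)^{1-\eps}\le L^{7\eps/2}.
\]
Since $R_J\ge1$, we have $\max_x\eta_x(t_*)\le\rho+A_J$.
\end{proof}

\section{The KPZ equation from deterministic data}\label{sec_kpz}

We now prove Theorem~\ref{thm_kpz}. Fix a small $\eps>0$. We write $a\preceq b$ if $a\le CL^{C'\eps}b$, where $C'$ is a numerical constant. The value of $\eps$ is chosen so that $C'\eps\le1/80$ for the finitely many $C'$ that occur.

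\subsection{The approximate stochastic heat equation}

Take $\mu=\theta$, so that $k=\theta^2/8$. Define
\[
F_x=F_{4,x}+(\be_{x+1}+\be_{x+2})F_{3,x}+\tfrac{\alpha\chi}{16}U_x,\qquad\omega_L=\gamma\chi+\theta^3\,\EE_\rho F_0 .
\]
From now on $Z_x(t)=\exp(\theta h_x(t)-\theta\omega_Lt)$, and $\widetilde Z=Z(1-kU)$ as before. We have
\[
Z_x-Z_{x+2}=\theta Z_x(\be_{x+1}+\be_{x+2})+O(\theta^2Z_xN_x^2).
\]
So, as long as $\theta N_x\le1$, Lemma~\ref{lem_gen} gives
\begin{equation}\label{eq_dshe}
\begin{gathered}
\mathrm d\widetilde Z_x=\big[\mQ\widetilde Z_x+\theta^4Z_x(F_x-\EE_\rho F_0)+e_x\big]\ud t+\mathrm dM_x,\\
e_x=\theta^3Z_{x+2}F_{3,x}+k\Gamma_x+O(\theta^5Z_xN_x^5),
\end{gathered}
\end{equation}
where the $M_x$ are martingales.

The hypothesis of the theorem implies $\osc_{R_0}h(0)=o(\sqrt L)$. By Proposition~\ref{prop_reg}, w.o.p.\ the height moves by $o(\sqrt L)$ during $[0,t_*]$. Moreover $t_*=o(L)$, so the frame $Vt_*/L$ and the centring $\theta\omega_Lt_*$ change by $o(1)$. We may therefore \emph{shift time so that the process starts at $-t_*$}. After the shift, $H_L(0,\cdot)$ is random and converges uniformly to $H_0$ in probability.

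Fix $K>2\lambda\|H_0\|_\infty+1$ and $T'=T+1$. Constants may now depend on $K$ and $T$. Let $\tau$ be the minimum of $T'L^2$ and the first time $t\ge0$ at which one of the following holds:
\[
\text{(a) }\|\log Z(t)\|_\infty>K,\qquad\text{(b) }\osc_{R_0}h(t)>b_0\sqrt L,\qquad\text{(c) }\max_x\eta_x(t)>L^{5\eps}.
\]
W.o.p.\ $\tau>0$ and $\osc_{R_0}h\le b_0\sqrt L$ on $[-t_*,\tau)$. Apply Proposition~\ref{prop_reg} from time $t-t_*$, for each grid time $t\ge0$. It shows that w.o.p.\ $\max_x\eta_x(t)\le L^{4\eps}$ at all grid times in $[0,\tau)$. By \eqref{eq_grid}, \emph{w.o.p.\ \textup{(c)} does not occur at or before $\tau$}.

On $[0,\tau)$ we have $e^{-K}\le Z\le e^K$, $N_x\preceq1$ and $|\widetilde Z-Z|\preceq L^{-1}$.

\subsection{Replacement estimates}

Given a block of $\ell$ consecutive sites, a \emph{fibre} is the set of height functions reachable from a given one by jumps inside the block. Only the $\ell-1$ interior heights vary on a fibre. We equip each fibre with the \emph{canonical measure}, that is, $\nu_\rho$ on the block conditioned on the number of particles. This measure is exchangeable.

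By \cite[Theorem~1.1]{KS24}, the symmetric dynamics on a fibre has spectral gap at least $(1\wedge\alpha)(1-\cos(\pi/\ell))\ge c\ell^{-2}$, whatever the number of particles. The next lemma is a quantitative form of the classical Feynman--Kac argument \cite{KL99}. Time integrals without limits run over $[0,T'L^2]$.

\begin{lemma}\label{lem_FK}
Let $\mathbf B_x$ be the translate by $x$ of a fixed block of $\ell\le\sqrt L$ sites. Suppose that $\mathsf f_x(s,\cdot)$ is bounded by $1$ and has mean zero on every fibre of $\mathbf B_x$. If $g$ is deterministic and $\|g_s\|_1\le C$, then w.o.p.
\[
\sup_{t\le\tau}\Big|\int_0^t\sum_xg_{s,x}\,\mathsf f_x(s,h(s))\ud s\Big|\le C\ell^{3/2}\Big(L\int\|g_s\|_2^2\ud s\Big)^{1/2}+CL^{-2}.
\]
\end{lemma}

\begin{proof}
Identify $h$ with the pair $(h_0,\eta)$, where $h_0$ ranges over a coset of $\ZZ$. Let $\Pi$ be the product of counting measure and the canonical measure on $\TT_L$. It is reversible for each $\mS_y$. It is invariant for $\mL$, because $\sum_y(\eta_y-\eta_{y+1})=0$. Hence, in $\ell^2(\Pi)$,
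\[
\langle f,-\mL f\rangle=\mathcal D(f):=\sum_y\langle f,-\mS_yf\rangle .
\]
Since $\nu_\rho(\eta_0=j)\ge e^{-C(1+j)}$, every state has $\Pi(h)\ge e^{-CL}$.

On a fibre, with $\bar f$ the mean of $f$, we have $\EE[\mathsf f_xf^2]=\EE[\mathsf f_x(f-\bar f)(f+\bar f)]$. The spectral gap and Cauchy--Schwarz give
\[
|\langle\mathsf f_x,f^2\rangle|\le C\ell\,\mathcal D_x(f)^{1/2}\|f\|,
\]
where $\mathcal D_x$ is the part of $\mathcal D$ from the bonds inside $\mathbf B_x$. As $\sum_x\mathcal D_x\le\ell\,\mathcal D$, for every $a\in\RR$,
\[
\Big\langle f,\Big(\mL+a\sum_xg_{s,x}\mathsf f_x\Big)f\Big\rangle\le Ca^2\ell^3\|g_s\|_2^2\,\|f\|^2 .
\]

Fix $t$, and let $\mathsf X_t$ be the integral in the statement. On $\{t<\tau\}$, the state $h(t)$ lies in $\{h:|\theta h_0-\theta\omega_Lt|\le K\}$, a set of $\Pi$-measure at most $C\sqrt L$. By the last display, the Feynman--Kac evolution has norm at most $\exp(Ca^2\ell^3\int\|g_s\|_2^2\ud s)$ on $\ell^2(\Pi)$. Apply it to the indicator of that set and evaluate at $h(0)$. This gives
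\[
\bE\big[e^{a\mathsf X_t};\,t<\tau\,\big|\,h(0)\big]\le\exp\Big(CL+Ca^2\ell^3\int\|g_s\|_2^2\ud s\Big).
\]
Chebyshev's inequality with $a=\pm\big(L/(\ell^3\int\|g_s\|_2^2\ud s)\big)^{1/2}$ proves the bound at time $t$, outside an event of probability $2e^{-L}$. Take a union bound over a grid. The last grid cell contributes at most $CL^{-2}$.
\end{proof}

Call a deterministic weight $v$ \emph{admissible} if
\[
\|v_s\|_1\le C,\qquad\int\|v_s\|_2^2\ud s\le CL,\qquad\int\big(\|\Delta v_s\|_1+\theta\|\nabla v_s\|_1\big)\ud s\le C\sqrt L .
\]
By Lemma~\ref{lem_heat}, the weight $v_s=p_{t-s}(x,\cdot)\mathbf 1_{s\le t}$ is admissible. So is $v_{s,y}=L^{-1}\varphi((y-Vs)/L)$ for $\varphi\in C^\infty(\TT)$. For admissible $v$, w.o.p.,
\begin{equation}\label{eq_err}
\sup_{t\le\tau}\Big|\int_0^t\sum_xv_{s,x}e_x(s)\ud s\Big|\preceq L^{-1/2}.
\end{equation}
To see this, consider the three terms of $e_x$ in \eqref{eq_dshe}.
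\begin{itemize}
\item The last term contributes $\preceq\theta^5L^2$.
\item The term $k\Gamma$ contributes $\preceq\theta^2\sqrt L$, by summation by parts.
\item On the fibres of $\{x-1,\dots,x+2\}$, both $Z_{x+2}$ and $N_x$ are constant, and $F_{3,x}$ has mean zero because it is odd. So Lemma~\ref{lem_FK} applies to a multiple of $Z_{x+2}F_{3,x}\mathbf 1\{Z_{x+2}\le e^K,\,N_x\le5L^{5\eps}\}$. The indicator equals one before $\tau$, and the contribution is $\preceq\theta^3L$.
\end{itemize}

Let $M^v_t=\int_0^{t\wedge\tau}\sum_yv_{s,y}\ud M_y(s)$. A jump across $(y,y+1)$ changes $\widetilde Z_y$ by $\pm\theta Z_y$ up to an error $\preceq\theta^2$, and changes $\widetilde Z_{y\pm1}$ by $\preceq\theta^2$. Hence the jumps of $M^v$ are at most $C\theta\sup_s\|v_s\|_\infty$, and
\begin{equation}\label{eq_br}
\begin{gathered}
\Big|\langle M^v\rangle_t-\theta^2\int_0^{t\wedge\tau}\sum_yv_{s,y}^2Z_y^2w_y\ud s\Big|\preceq\theta^3\int\|v_s\|_2^2\ud s,\\
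\langle M^v\rangle_t\preceq\theta^2\int\|v_s\|_2^2\ud s .
\end{gathered}
\end{equation}
We will use Burkholder's inequality: for a martingale $M$ with jumps at most $b$,
\[
\bE|M_t|^{2p}\le C_p\big(\bE\langle M\rangle_t^p+b^{2p}\big).
\]

Duhamel's formula and \eqref{eq_err} show that w.o.p., for all $x$ and all grid times $t<\tau$,
\begin{equation}\label{eq_mild}
\big|Z_x(t)-P_tZ(0)_x-I_x(t)-I'_x(t)\big|\preceq L^{-1/2},
\end{equation}
where
\[
I_x(t)=\int_0^{t\wedge\tau}\sum_yp_{t-s}(x,y)\ud M_y(s),\qquad I'(t)=\theta^4\int_0^tP_{t-s}\big[Z(F-\EE_\rho F_0)\big](s)\ud s .
\]

Let $\ell=\lfloor L^{1/20}\rfloor$. We compare \eqref{eq_mild} at $x$ and at $x+\ell$, for $t\ge L^{3/2}$. By Lemma~\ref{lem_heat}(a), $P_tZ(0)$ changes by at most $C\ell L^{-3/4}$, and $I'$ changes by $\preceq\ell/L$. By Lemma~\ref{lem_heat}(b), \eqref{eq_br} and Burkholder's inequality for large $p$, the term $I$ changes by $\preceq(\ell/L)^{1/2}$ w.o.p. Since $Z\ge e^{-K}$, it follows that $|h_x-h_{x+\ell}|\preceq\ell^{1/2}$. With \eqref{eq_grid} we obtain, w.o.p.,
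\begin{equation}\label{eq_locdens}
\Big|\frac1\ell\sum_{y=x+1}^{x+\ell}\eta_y(t)-\rho\Big|\preceq\ell^{-1/2}\qquad\text{for all }x\text{ and all }t\in[2L^{3/2},\tau).
\end{equation}

\begin{lemma}\label{lem_repl}
Let $\mathsf p_x$ be one of the polynomials $F_x$, $w_x$, and let $i\in\{1,2\}$. Suppose that $g$ is deterministic, that $\|g_s\|_1\le C$, and that
\[
\int\|g_s\|_1\ud s\le C,\qquad\int_0^{2L^{3/2}}\|g_s\|_1\ud s\le CL^{-1/4},\qquad\int\|g_s\|_2^2\ud s\le CL^{-2}.
\]
Then w.o.p.
\[
\sup_{t\le\tau}\Big|\int_0^t\sum_xg_{s,x}Z_x^i\,(\mathsf p_x-\EE_\rho\mathsf p_0)\ud s\Big|\preceq L^{-1/40}.
\]
\end{lemma}

\begin{proof}
Times before $2L^{3/2}$ contribute $\preceq L^{-1/4}$. For later times take $\mathbf B_x=\{x-1,\dots,x+\ell-2\}$. Let $\varrho_x$ be the particle density in $\mathbf B_x$, and let $\psi_x$ be the canonical expectation of $\mathsf p_x$. Replacing $Z_x$ by $Z_{x-2}$, which is constant on fibres, costs $\preceq\theta$.

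The function
\[
Z_{x-2}^i(\mathsf p_x-\psi_x)\,\mathbf 1\{Z_{x-2}\le e^K,\ \varrho_x\le L^{5\eps}\}
\]
has mean zero on fibres. It is $\preceq\ell^4$ in absolute value, because $\mathsf p_x$ has degree at most four. By Lemma~\ref{lem_FK}, replacing $\mathsf p_x$ by $\psi_x$ costs $\preceq\ell^{11/2}L^{-1/2}\le L^{-1/5}$.

Write $(a)_j$ and $a^{(j)}$ for falling and rising factorials. The canonical measure is Dirichlet--multinomial. With $j=\sum_yj_y$, the canonical mean of $\prod_y(\eta_y)_{j_y}/\alpha^{(j_y)}$ is $(\ell\varrho_x)_j/(\alpha\ell)^{(j)}$. Its mean under $\nu_{\varrho}$ is $(\varrho/\alpha)^j$. Hence
\[
|\psi_x-\EE_\rho\mathsf p_0|\preceq\ell^{-1}+|\varrho_x-\rho|,
\]
and \eqref{eq_locdens} concludes the proof.
\end{proof}

The hypotheses on $g$ hold for $g=\theta^4v$ and for $g=\theta^2v^2$, whenever $v$ is one of the two admissible weights above or a difference of two heat kernel weights. For heat kernels this follows from $\|p_s\|_2^2\le\|p_s\|_\infty\le C(1+s)^{-1/2}$.

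\subsection{Tightness and identification}

\begin{proof}[Proof of Theorem~\ref{thm_kpz}]
Put $\tau_L=\tau/L^2$ and $\mZ_L(t,z)=\exp(2\lambda_LH_L(t\wedge\tau_L,z))$.

\textbf{Step 1.} \emph{Tightness.} By Lemma~\ref{lem_repl}, the term $I'$ in \eqref{eq_mild} is uniformly $\preceq L^{-1/40}$ w.o.p. By the central limit theorem for $\Xi$, the term $P_tZ(0)$, rescaled in the moving frame, converges uniformly in probability to the heat flow of $e^{2\lambda H_0}$.

It remains to control $I$. Take two distinct points $(t,x)$, $(t',x')$ with integer times, at distance $d\ge1/L$ in the metric \eqref{eq_d}. Then $I_x(t)-I_{x'}(t')$ is the terminal value of $M^v$, where $v$ is a difference of two heat kernel weights. By Lemma~\ref{lem_heat}(b), $\theta^2\int\|v_s\|_2^2\ud s\le Cd$.

By \eqref{eq_br}, the bracket of $M^v$ is always $\preceq d$. By \eqref{eq_br} and Lemma~\ref{lem_repl}, it is w.o.p.\ at most $Cd+CL^{-1/80}$. Use the first bound if $d\le L^{-1/40}$ and the second otherwise. In both cases the bracket is at most $Cd^{1/2}$ w.o.p. Burkholder's inequality gives
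\[
\bE|I_x(t)-I_{x'}(t')|^{2p}\le C_p\,d^{p/2}\qquad\text{for all }p\ge1 .
\]
The set of points is covered by $Cd^{-3}$ balls of radius $d$. Kolmogorov's chaining argument therefore shows that $I$ is equicontinuous in probability, uniformly in $L$.

Before $\tau$ each bond has jump rate $\preceq1$. So w.o.p.\ the height changes by $\preceq1$ in every unit time interval up to $\tau$. Hence $\mZ_L$ is tight, with limit points in $C([0,T']\times\TT)$.

In particular, $\theta\osc_{R_0}h$ tends to zero in probability, uniformly on $[0,\tau]$. With probability tending to one, neither (b) nor (c) causes the stopping. So either $\tau_L=T'$ or $\|\log\mZ_L(T')\|_\infty\ge K$.

\textbf{Step 2.} \emph{The stopped martingale problem.} Let $\varphi\in C^\infty(\TT)$ and $v_{s,y}=L^{-1}\varphi((y-Vs)/L)$. Then
\[
(\partial_s+\mQ^*)v_{s,y}=\tfrac1{2L^3}\varphi''((y-Vs)/L)+O(L^{-4}).
\]
Test \eqref{eq_dshe} against $v$, and use \eqref{eq_err}, \eqref{eq_br} and Lemma~\ref{lem_repl}. Recall that $\EE_\rho w_0=\chi$ and $\theta^2\chi=4\lambda_L^2/L$. Up to errors that vanish in probability, uniformly in $t$,
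\begin{align*}
M^v_{L^2t}&=\int_\TT\varphi\,\big(\mZ_L(t)-\mZ_L(0)\big)-\frac12\int_0^{t\wedge\tau_L}\!\!\int_\TT\varphi''\mZ_L(s)\ud s,\\
\langle M^v\rangle_{L^2t}&=4\lambda^2\int_0^{t\wedge\tau_L}\!\!\int_\TT\varphi^2\mZ_L(s)^2\ud s .
\end{align*}
The bracket is bounded w.o.p.\ and is always $\preceq1$. So the martingale and its bracket have bounded moments of all orders.

Let $(\bar\mZ,\bar\tau)$ be a limit point of $(\mZ_L,\tau_L)$, with the right-continuous filtration generated by $(\bar\mZ_t,t\wedge\bar\tau)$. By uniform integrability, $\bar\mZ$ solves the martingale problem of \eqref{eq_she} up to the stopping time $\bar\tau$.

\textbf{Step 3.} \emph{Removing the cut-off.} Since $\bar\mZ\ge e^{-K}$, we can divide the associated martingale measure by $2\lambda\bar\mZ$. This yields a white noise up to time $\bar\tau$, which we continue by an independent one. Let $\mZ$ solve \eqref{eq_she} with this noise. Pathwise uniqueness \cite{Wal86} gives $\bar\mZ=\mZ$ on $[0,\bar\tau]$. By Step 1, $\|\log\bar\mZ_{\bar\tau}\|_\infty\ge K$ on $\{\bar\tau<T'\}$. Therefore
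\[
\bP(\bar\tau\le T)\le\pi_K:=\bP\Big(\sup_{t\le T}\|\log\mZ_t\|_\infty\ge K\Big).
\]
The Portmanteau theorem gives $\limsup_L\bP(\tau_L\le T)\le\pi_K$. For every bounded continuous functional $\Psi$ on $D([0,T],C(\TT))$, we conclude that
\[
\limsup_{L\to\infty}\big|\bE\Psi(H_L)-\bE\Psi\big((2\lambda)^{-1}\log\mZ\big)\big|\le4\|\Psi\|_\infty\,\pi_K .
\]
The solution $\mZ$ is almost surely continuous and strictly positive \cite{Wal86,Mue91}. So $\pi_K\to0$ as $K\to\infty$.
\end{proof}

\appendix
\section{Heat kernel estimates}

Let $|\cdot|_L$ be the distance to $L\ZZ$, and define
\begin{equation}\label{eq_d}
d=d\big((t,x),(t',x')\big)=L^{-1}\big(|t-t'|^{1/2}+|(x-Vt)-(x'-Vt')|_L\big).
\end{equation}

\begin{lemma}\label{lem_heat}
Let $0\le V\le\frac12$ and $0\le t,t'\le T'L^2$, and abbreviate $p_t=p_t(x,\cdot)$.
\begin{enumerate}
\item[\textup{(a)}] $\|p_t\|_\infty+\|\nabla p_t\|_1\le C(1+t)^{-1/2}$ and $\|\Delta p_t\|_1\le C(1+t)^{-1}$.
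\item[\textup{(b)}] $\int_0^\infty\|p_{t-s}(x,\cdot)\mathbf 1_{s\le t}-p_{t'-s}(x',\cdot)\mathbf 1_{s\le t'}\|_2^2\ud s\le CLd$.
\item[\textup{(c)}] $\|\nabla P_{R^2}f\|_\infty\le CR^{-1}\osc_Rf$ for $R\ge1$, with a universal constant.
\end{enumerate}
\end{lemma}

\begin{proof}
The walk $\Xi$ is the sum of a symmetric walk of rate $1-V$ and an independent Poisson drift. The kernel $q_t$ of the symmetric walk on $\ZZ$ is unimodal, has variance at most $t$, and is bounded by $C(1+t)^{-1/2}$. Summation by parts gives
\[
\sum_y|\nabla q_t(y)|\Big(1+\frac{|y|}{\sqrt{1+t}}\Big)\le\frac C{\sqrt{1+t}},
\]
and the semigroup property gives $\|\Delta q_t\|_1\le\|\nabla q_{t/2}\|_1^2$. Convolution with a probability kernel increases neither these $\ell^1$-norms nor $\osc_R$. Projection to $\TT_L$ does not increase $\ell^1$-norms, and by unimodality it increases the supremum by at most $C/L$. This proves (a) and (c).

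For (b), assume $t\le t'$. By (a), the interval $(t,t']$ contributes at most $C(t'-t)^{1/2}$. For $s\le t$, consider a wave number $k\in\frac{2\pi}L\ZZ\cap(-\pi,\pi]$. The Fourier coefficient of the first kernel is
\[
\exp\big(ikx-(t-s)(1-\cos k+iV\sin k)\big).
\]
Since $|k-\sin k|\le k^2$, the two coefficients differ by at most $Ce^{-c(t-s)k^2}\min(1,|k|Ld)$. By Plancherel's identity, the remaining integral is at most
\[
\frac CL\sum_{k\ne0}k^{-2}\min(1,k^2L^2d^2)\le CLd .\qedhere
\]
\end{proof}

\end{document}
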